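\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{{\mathbb{R}}}

\begin{document}

\title{A pointwise proof of the Hardy-Trudinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be the distance to the boundary of a domain
$\Omega\subset\RR^N$. Kichenassamy showed that Trudinger's inequality
holds with the weight $\delta^{-N}$, with constants depending only on
$N$, when $\nabla u$ and $u/\delta$ are controlled in $L^N$. We give a
short, self-contained proof with explicit constants. One application of
H\"older's inequality bounds the exponential of a potential by another
potential, and Fubini's theorem finishes the argument. We also recover
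the variational characterization of the maximal solution of Liouville's
equation, without using its boundary expansion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The inequalities of Hardy and Trudinger}

Throughout, $N\geq 2$, $\Omega\subset\RR^N$ is a domain with nonempty
boundary, and $\delta(x)=\mathop{\rm dist}(x,\pa\Omega)$. One says that
Hardy's inequality holds on $\Omega$, with constant $H$, if
\[
\|u/\delta\|_{L^2(\Omega)}\leq H\|\nabla u\|_{L^2(\Omega)}
\quad\text{for all } u\in H^1_0(\Omega).
\]
Kichenassamy \cite{K} combined this inequality with Trudinger's
exponential integrability theorem \cite{T}. In the plane, his results are
the following.

\begin{theorem}\label{th:2d}
If $N=2$ and Hardy's inequality holds on $\Omega$, then
$(e^{u^2}-1)/\delta^2$ is integrable for every $u\in H^1_0(\Omega)$.
\end{theorem}

\begin{theorem}\label{th:2dq}
If $N=2$, $q\geq 2$ and $u\in H^1_0(\Omega)$, then
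\[
\left(\int_\Omega\frac{|u|^q}{\delta^2}\right)^{1/q}\leq\Sigma_q
\left(\int_\Omega|\nabla u|^2+\frac{u^2}{\delta^2}\right)^{1/2},
\]
where $\Sigma_q$ is independent of $\Omega$ and is $O(q^{1/2})$ as
$q\to\infty$.
\end{theorem}

Both follow from the main theorem of \cite{K}, a uniform inequality valid
for every domain in every dimension (Th.~\ref{th:main} below). Our purpose
is to simplify its proof.

The argument of \cite{K} builds a Whitney partition of unity, applies the
Sobolev inequality on each cube with the known growth of its constant in
$q$, sums over the cubes, and finally sums the exponential series. We
replace all of this by one pointwise inequality. For $N=2$, it says that if
$g=|\nabla u|+3|u|/\delta$ has $L^2$ norm at most one, then
\[
e^{\pi u(x)^2}-1\leq\frac{\delta(x)}2
\int_{|y-x|<\delta(x)/2}\frac{g(y)^2}{|x-y|}\,dy .
\]
The right-hand side is linear in $g^2$, so it can be integrated against
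$\delta^{-2}dx$ by Fubini's theorem. No covering, $L^q$ estimate,
rearrangement or maximal function occurs, and no form of Sobolev's or
Trudinger's inequality is assumed.

\begin{remark}
Among related results, Mancini and Sandeep \cite{MS} obtained Moser's sharp
exponent $4\pi$ for the hyperbolic measure on the disc, by hyperbolic
symmetrization. Fractional analogues of Th.~\ref{th:main} on Lipschitz
domains are given in \cite{ARS,Sa}; the proof in \cite{Sa} again rests on
a dyadic decomposition and on the growth of $L^q$ constants. For gradients
in $L^p$ with $p<N$, Lehrb\"ack and V\"ah\"akangas \cite[\S 2]{LV} pass
from Hardy to Hardy-Sobolev inequalities without any covering.
\end{remark}

\begin{remark}
Several ideas used here are classical. Bounding $u$ by a potential of its
gradient is the first step of \cite{T}. Hedberg \cite{He} derived
exponential integrability from a pointwise logarithmic bound, with a radius
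chosen at each point in terms of a maximal function; this is the closest
precedent for our method. Logarithmic bounds of a similar kind are found in
\cite{BG}, and optimizing over the weight in the Cauchy-Schwarz inequality
is the device of Hardy's proof of Carlson's inequality \cite{Ha}. Brezis
and Merle \cite{BM} dominate the exponential of a logarithmic potential by
another potential and then use Fubini's theorem. What we add is the form of
Lemma~\ref{lem:log}, which we have not seen elsewhere, and its use on the
balls of radius $\delta(x)/2$.
\end{remark}

\subsection{The renormalized energy}

The application in \cite{K} concerns a bounded domain
$\Omega\subset\RR^2$ of class $C^{2+\alpha}$, $0<\alpha<1$, and the
equation
\begin{equation}\label{eq:L}
r[u]:=-\Delta u+4e^{2u}=0 .
\end{equation}
For this application only, we use two classical facts, both recalled in
\cite[\S 1]{K}. First, Hardy's inequality holds on such a domain
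\cite{OK}. Second, the solutions of (\ref{eq:L}) in
$C^2(\overline\Omega)$ with constant boundary value $n$ exist and increase,
as $n\to\infty$, to the maximal solution $u_\Omega\in C^2(\Omega)$.

Fix $d\in C^{2+\alpha}(\overline\Omega)$, positive in $\Omega$ and equal to
$\delta$ near $\pa\Omega$. The renormalized energy of \cite{K} is
\[
R[\phi,v]=\int_\Omega|\nabla\phi|^2+4e^{2v}(e^{2\phi}-1-2\phi)+2r[v]\phi .
\]

\begin{theorem}\label{th:var}
Let $v\in C^2(\Omega)$ be such that $\delta e^v$ and $\delta\,r[v]$ are
bounded and $v+\ln(2d)\in H^1_0(\Omega)$; for instance, $v=-\ln(2d)$. Then
$R[\cdot,v]$ is finite on $H^1_0(\Omega)$, and its unique minimizer in this
space is $u_\Omega-v$.
\end{theorem}

The proof in \cite{K} uses the $C^{1+\alpha}$ regularity of
$u_\Omega+\ln(2d)$ up to the boundary, which comes from Fuchsian
Reduction. We use an energy estimate instead.

\subsection{Plan of the paper}

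Section \ref{sec:HT} contains the statement and the whole proof of the main
theorem, followed by the deduction of Theorems \ref{th:2d} and
\ref{th:2dq}. Section \ref{sec:var} treats Th.~\ref{th:var}. We end with
remarks on the scope of the method.

\section{The Hardy-Trudinger inequality}
\label{sec:HT}

\subsection{Statement in $N$ dimensions}

Let $N'=N/(N-1)$, and let $\sigma$ be the area of the unit sphere of
$\RR^N$. Put
\[
a=\tfrac12\sigma^{1/(N-1)},\qquad
E(t)=\bigl(e^{a|t|^{N'}}-1\bigr)^{N-1},\qquad
M_N(u)=\left(\int_\Omega|\nabla u|^N+\frac{|u|^N}{\delta^N}\right)^{1/N}.
\]
For $N=2$, we have $E(t)=e^{\pi t^2}-1$.

\begin{theorem}\label{th:main}
If $u\in W^{1,N}_{\rm loc}(\Omega)$ and $M_N(u)\leq 1/4$, then
\[
\int_\Omega\frac{E(u)}{\delta^N}\leq c_2:=\frac{3\sigma}{2^N}.
\]
\end{theorem}

\begin{remark}
In \cite[Th.~5]{K}, the result is stated for $u\in W^{1,N}_0(\Omega)$, in
terms of $\Phi_N(t)=\sum_{k\geq N-1}|t|^{kN'}/k!$. For $\tau\geq0$,
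\[
\sum_{k\geq N-1}\frac{\tau^k}{k!}\leq\tau^{N-2}(e^\tau-1)
\leq(e^\tau-1)^{N-1},
\]
so $\Phi_N(a^{1/N'}t)\leq E(t)$. Applied to $u/4$, Th.~\ref{th:main}
therefore gives exactly that statement:
\[
M_N(u)=1\quad\Longrightarrow\quad
\int_\Omega\frac{\Phi_N(u/c_1)}{\delta^N}\leq c_2,
\qquad\text{with } c_1=4a^{-1/N'}.
\]
\end{remark}

\subsection{An auxiliary inequality}

\begin{lemma}\label{lem:log}
Let $B$ be the ball of center $x$ and radius $h$. If $g\geq0$ and
$\int_Bg^N\leq1$, then
\[
E\left(\frac1\sigma\int_B\frac{g(y)}{|x-y|^{N-1}}\,dy\right)
\leq h^{N-1}\int_B\frac{g(y)^N}{|x-y|^{N-1}}\,dy .
\]
\end{lemma}

\begin{proof}
If the integral on the right is $0$ or $\infty$, there is nothing to prove.
Otherwise, write it as $\rho^{1-N}$ with $\rho>0$. Let $s=|x-y|$, and let
$t$ be the argument of $E$. Multiply and divide its integrand by
$(1+\rho/s)^{1/N'}$. H\"older's inequality gives
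\[
(\sigma t)^{N'}\leq
\left(\int_Bg^N\Bigl(1+\frac\rho s\Bigr)^{N-1}dy\right)^{1/(N-1)}
\int_B\frac{dy}{s^{N-1}(s+\rho)} .
\]
The first factor is at most $2$, because
$(1+\rho/s)^{N-1}\leq2^{N-2}[1+(\rho/s)^{N-1}]$, $\int_Bg^N\leq1$, and
$\int_Bg^N(\rho/s)^{N-1}=1$. The second factor equals
$\sigma\ln(1+h/\rho)$. Hence $at^{N'}\leq\ln(1+h/\rho)$, that is,
$E(t)\leq(h/\rho)^{N-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $g=|\nabla u|+3|u|/\delta$, so that
$\|g\|_{L^N(\Omega)}\leq4M_N(u)\leq1$. For $x\in\Omega$, let $B_x$ be the
open ball of center $x$ and radius $h=\delta(x)/2$. As $\delta$ is
$1$-Lipschitz,
\begin{equation}\label{eq:geo}
|x-y|<h<\delta(y)<3h\quad\text{for } y\in B_x .
\end{equation}

{\bf Step 1: Integration along rays.} If $u$ is smooth and $|\theta|=1$,
then, since $1/h<3/\delta$ on $B_x$,
\[
|u(x)|=\left|\int_0^h\frac{\pa}{\pa s}
\Bigl[\Bigl(1-\frac sh\Bigr)u(x+s\theta)\Bigr]ds\right|
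\leq\int_0^hg(x+s\theta)\,ds .
\]
Averaging over $\theta$ yields
\begin{equation}\label{eq:pot}
|u(x)|\leq\frac1\sigma\int_{B_x}\frac{g(y)}{|x-y|^{N-1}}\,dy .
\end{equation}
For general $u$, (\ref{eq:pot}) holds almost everywhere by mollification.
Indeed, when $x$ stays in a compact subset of $\Omega$, the balls $B_x$
stay in another, and the kernel is locally integrable; so both sides
converge in $L^1_{\rm loc}(\Omega)$.

{\bf Step 2: Integration in $x$.} By (\ref{eq:pot}), Lemma \ref{lem:log}
and (\ref{eq:geo}), for almost every $x$,
\[
\frac{E(u(x))}{\delta(x)^N}
\leq\frac1{2^Nh}\int_{B_x}\frac{g(y)^N}{|x-y|^{N-1}}\,dy
\leq\frac3{2^N}\int_{\{y\in\Omega\,:\,|x-y|<\delta(y)\}}
\frac{g(y)^N}{\delta(y)\,|x-y|^{N-1}}\,dy .
\]
For fixed $y$, we have
$\int_{|x-y|<\delta(y)}|x-y|^{1-N}dx=\sigma\delta(y)$. By Fubini's theorem,
\[
\int_\Omega\frac{E(u)}{\delta^N}\leq\frac{3\sigma}{2^N}\int_\Omega g^N
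\leq c_2 ,
\]
and the theorem is proved. \qed

\subsection{Proof of Theorems \ref{th:2d} and \ref{th:2dq}}

They are contained in the case $N=2$ of the next statement, since Hardy's
inequality makes $M_2$ finite on $H^1_0(\Omega)$.

\begin{corollary}\label{cor}
Let $u\in W^{1,N}_{\rm loc}(\Omega)$ with $M_N(u)<\infty$. Then
$E(\lambda u)/\delta^N\in L^1(\Omega)$ for every $\lambda>0$. Moreover, for
$N\leq q<\infty$,
\[
\left(\int_\Omega\frac{|u|^q}{\delta^N}\right)^{1/q}
\leq4c_2^{1/q}\Bigl(\frac q{aN}\Bigr)^{1/N'}M_N(u).
\]
\end{corollary}

\begin{proof}
For the first claim we may take $\lambda=1$. By dominated convergence,
$z=2(|u|-k)_+$ satisfies $M_N(z)\leq1/4$ if $k$ is large. Where $|u|>2k$ we
have $|u|\leq z$, and elsewhere $E(u)\leq C_k|u|^N$. Thus
$E(u)\leq E(z)+C_k|u|^N$, and Th.~\ref{th:main} applies to $z$.

For the second claim we may assume $M_N(u)=1/4$. With $m=q/N\geq1$, we have
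$e^\tau-1\geq(1+\tau/m)^m-1\geq(\tau/m)^m$ for $\tau\geq0$. Hence
$E(u)\geq(aN/q)^{q/N'}|u|^q$, and Th.~\ref{th:main} applies to $u$.
\end{proof}

\section{Variational characterization of the maximal solution}
\label{sec:var}

We prove Th.~\ref{th:var}. Note that $v+w$ solves (\ref{eq:L}) if and only
if
\begin{equation}\label{eq:w}
-\Delta w+4e^{2v}(e^{2w}-1)+r[v]=0 .
\end{equation}

\subsection{An $H^1$ bound}

For $\ep\geq0$, let $v_\ep=-\ln(2d+2\ep)$. Then
\begin{equation}\label{eq:r}
r[v_\ep]=\frac{\Delta d}{d+\ep}+\frac{1-|\nabla d|^2}{(d+\ep)^2}.
\end{equation}
Since $|\nabla d|=1$ near $\pa\Omega$, $\delta\,r[v_\ep]$ is bounded
uniformly in $\ep$. For $\ep>0$, let $u_\ep$ solve (\ref{eq:L}) with
boundary value $-\ln(2\ep)$. The function
$w_\ep=u_\ep-v_\ep\in C^2(\overline\Omega)$ vanishes on $\pa\Omega$ and
satisfies (\ref{eq:w}) with $v=v_\ep$. Multiply this equation by $w_\ep$
and integrate. As $(e^{2t}-1)t\geq0$,
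\[
\|\nabla w_\ep\|_{L^2}^2\leq-\int_\Omega r[v_\ep]w_\ep
\leq H\|\delta\,r[v_\ep]\|_{L^2}\|\nabla w_\ep\|_{L^2}.
\]
So $w_\ep$ is bounded in $H^1_0(\Omega)$. It tends pointwise to
$u_\Omega+\ln(2d)$ as $\ep\to0$, whence
\begin{equation}\label{eq:H1}
u_\Omega+\ln(2d)\in H^1_0(\Omega),\qquad
\|\nabla(u_\Omega+\ln(2d))\|_{L^2}\leq H\|\delta\,r[v_0]\|_{L^2}.
\end{equation}

\begin{remark}
The hypotheses of \cite[Th.~3]{K} imply $u_\Omega-v\in H^1_0(\Omega)$, so
by (\ref{eq:H1}) they imply ours. The bound in \cite[Cor.~4]{K} is written
with $\Delta d$ alone. We keep the second term of (\ref{eq:r}), which
vanishes near the boundary but not near a maximum point of $d$.
\end{remark}

\subsection{Minimality}

We now follow the convexity computation of \cite[\S 3.1]{K}. The
nonnegative functions $e^{2t}-1-2t$ and $(e^{2t}-1)^2$ are both bounded by
a multiple of $e^{t^2}-1$. By the first bound, Th.~\ref{th:2d} and Hardy's
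inequality, $R[\cdot,v]$ is finite on $H^1_0(\Omega)$.

By (\ref{eq:H1}), $w=u_\Omega-v$ lies in $H^1_0(\Omega)$. The second bound
and Th.~\ref{th:2d} then show that
$\delta e^{2v}(e^{2w}-1)\in L^2(\Omega)$. Hardy's inequality therefore
extends the weak form of (\ref{eq:w}),
\[
\int_\Omega\nabla w\cdot\nabla\phi+4e^{2v}(e^{2w}-1)\phi+r[v]\phi=0,
\]
from test functions to all $\phi\in H^1_0(\Omega)$. Subtracting twice this
identity from $R[w+\phi,v]-R[w,v]$ leaves
\[
R[w+\phi,v]-R[w,v]
=\int_\Omega|\nabla\phi|^2+4e^{2u_\Omega}(e^{2\phi}-1-2\phi),
\]
which is positive unless $\phi=0$. \qed

\section{Concluding remarks}

Without the weight $1+\rho/s$, H\"older's inequality in Lemma
\ref{lem:log} would produce the divergent integral $\int_0^h ds/s$. The
weight turns it into $\int_0^h ds/(s+\rho)$, and $\rho$ is chosen so that
this costs only a factor $2$. As in \cite{K}, the constants are not claimed
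to be optimal.

The proof of Th.~\ref{th:main} uses only that $\delta$ is positive,
$1$-Lipschitz, and no larger than the distance to the boundary. It thus
applies to $\delta\equiv1$ on $\RR^N$, where it proves Trudinger's
inequality itself.

Finally, the auxiliary result \cite[Th.~6]{K} also allows gradients in
$L^p$ with $1\leq p<N$. This case plays no part in the main theorem, and
the argument of \cite[\S 2]{LV} gives it without a covering. Suppose
$A^p:=\int_\Omega\delta^{p-N}|\nabla u|^p+\delta^{-N}|u|^p$ is finite. Then
$f=u\delta^{1-N/p}$ satisfies
$\|\nabla f\|_{L^p}+\|f/\delta\|_{L^p}\leq C(N,p)A$. For
$x_0\in\pa\Omega$, the functions
\[
\eta_j=\min\{1,\ (j\delta-1)_+,\ (2-|x-x_0|/j)_+\}
\]
have compact support in $\Omega$, tend to $1$, and satisfy
$|\nabla\eta_j|\leq2/\delta$. With $p^*=Np/(N-p)$, Sobolev's inequality for
$\eta_jf$ and Fatou's lemma give
$\|u\|_{L^{p^*}(\delta^{-N}dx)}=\|f\|_{L^{p^*}}\leq C'(N,p)A$. The exponents
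between $p$ and $p^*$ follow from H\"older's inequality.

\end{document}
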